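# Tezuka's conjecture and the fundamental classes of finite Chevalley groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tezuka conjectured that the mod ℓ cohomology ring of a Chevalley group G(F_q) is isomorphic to that of the free loop space of BG(C) whenever q ≡ 1 mod ℓ (mod 4 if ℓ = 2). We disprove this for every such ℓ and q. For simply connected G we determine exactly when the structured comparison of Grodal and Lahtinen holds. It always holds, except when ℓ = 3, G has a factor E₈, and q ≡ 4 or 7 mod 9.

## 1. Introduction

Fix a prime ℓ. Cohomology has coefficients in k = F_ℓ unless stated otherwise. Let G be a split connected reductive group over Z, let K be its compact form, and put d = dim K. For a prime power q put a = v_ℓ(q−1). Call q *admissible* if a ≥ 1, and a ≥ 2 when ℓ = 2.

**Conjecture** (Tezuka; see [K1, §1] and [K2, Conjecture 1.5]). *For admissible q, the rings H\*(BG(F_q)) and H\*(LBK) are isomorphic.*

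Let X be the ℓ-completion of BK. By Friedlander [F, Theorem 12.2], the ℓ-completion of BG(F_q) is the homotopy fixed point space X^{hψ} of the Adams operation ψ = ψ^q. For any self-equivalence σ of X, the fibre of X^{hσ} → X is the ℓ-completion of K. Following Grodal and Lahtinen, σ *has a fundamental class* if H_d(K) → H_d(X^{hσ}) is nonzero. For σ = ψ^q we say that G(F_q) has one.

**Previous results.** The conjecture holds for large ℓ by calculations of Quillen (see [GL, §1]). At ℓ = 2 it holds for Spin(7), Spin(8), Spin(9) and F₄ [Kj], and for SO(n) [K2]. Kameko also proved an additive isomorphism for Spin(n) at ℓ = 2 [K2], and for every G when q is a sufficiently divisible power of the characteristic [K1]. The strongest general results are those of Grodal and Lahtinen [GL, §1], for semisimple G.

* **(GL1)** G(F_q) has a fundamental class if and only if H\*(BG(F_q)) is free of rank one over the string topology algebra of LBK. In that case H\*(BG(F_q)) ≅ H\*(LBK) as graded H\*(BK)-modules, and the associated graded algebras for the Serre filtrations are isomorphic.
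* **(GL2)** The σ with a fundamental class form a closed subgroup of finite index in Out(X).
* **(GL3)** If G is simply connected and q is admissible, a fundamental class exists, except possibly when G has a factor E₈ (ℓ = 5), a factor F₄, E₆, E₇ or E₈ (ℓ = 3), or a factor E₆, E₇ or E₈ (ℓ = 2).

They know no admissible case in which the class vanishes, and ask whether it always exists. They single out nine open cases: E₈(11) at ℓ = 5; F₄(7), E₆(7), E₇(7), E₈(7) at ℓ = 3; and E₆(3), E₆(5), E₇(5), E₈(5) at ℓ = 2.

**New results.**

**Theorem A.** *Let q be admissible, n = ℓ^b with b ≥ a+2, and G = SL_n/μ_ℓ. Then H\*(BG(F_q)) and H\*(LBK) are not isomorphic, even as ungraded rings modulo nilpotents.*

**Theorem B.** *Let G be semisimple and simply connected, and let q be admissible. Then G(F_q) fails to have a fundamental class if and only if ℓ = 3, q ≢ 1 mod 9, and G has a factor E₈. Moreover, at ℓ = 2 the simply connected groups E₆(q), E₇(q), E₈(q) have fundamental classes for all odd q.*

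Thus eight of the nine open cases have a fundamental class, and E₈(7) at ℓ = 3 does not. The positive cases give the isomorphisms in (GL1). We do not decide whether these lift to ring isomorphisms, or whether an abstract isomorphism exists for E₈(7).

**Method.** Demarche and Szamuely [DS] study the étale homotopy type of an algebraic group by fibring it over homogeneous spaces, lifting to the Witt vectors, and applying the topology of compact Lie groups. We apply this idea to the Lang homogeneous space G/G(F_q). It turns the existence of a fundamental class into a question about characteristic numbers of a closed manifold K/S, with S finite. We answer that question using towers of homogeneous fibrations. Theorem A needs only Friedlander's comparison and a counting argument, so we prove it first.

## 2. Proof of Theorem A

We count ring homomorphisms to finite fields. For a groupoid 𝒢 with a self-equivalence σ, let 𝒫(𝒢,σ) be the set of isomorphism classes of pairs (x, γ: x → σx). The following is a form of Brauer's permutation lemma.

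**Lemma 2.1.** *Let 𝒢 be equivalent to a finite groupoid, and let w be an automorphism of 𝒢 of finite order commuting with σ. Then*

#𝒫(𝒢,σ)^w ≤ #𝒫(𝒢,id)^w.

*If equality holds for w = id, then σ acts trivially on 𝒫(𝒢,id).*

*Proof.* For each irreducible complex representation U of 𝒢 fixed by σ up to isomorphism, choose an isomorphism j: U∘σ → U. By the Wedderburn decomposition, the twisted characters (x,γ) ↦ tr(j_x∘U(γ)) form a basis of the functions on 𝒫(𝒢,σ).

The automorphism w permutes the lines they span. Its trace, which is #𝒫(𝒢,σ)^w, is therefore a sum of roots of unity, one for each U fixed by both σ and w. These roots of unity are all 1 if σ = id or w = id. This proves the inequality. Equality for w = id means that σ fixes every irreducible character, and these characters separate the points of 𝒫(𝒢,id). ∎

Let a compact Lie group Γ act on a closed manifold Y. For an elementary abelian ℓ-group A, let 𝒫(A) be the set of conjugacy classes of pairs (ρ,c), where ρ: A → Γ is injective and c is a component of Y^{ρ(A)}.

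By Quillen [Q], the ring H\*_Γ(Y) is finitely generated, and its set of homomorphisms to k̄ is the colimit of the sets A ⊗ k̄ over the category of such pairs. A point of A ⊗ k̄ is a linear map A\* → k̄. If its image is U, it comes from the tautological point of U\* ⊗ k̄ by a unique injection U\* → A. So the colimit is the disjoint union of the sets 𝒫(U\*), over all finite additive subgroups U ⊂ k̄. Taking fixed points of φ(x) = x^{ℓ^r} gives

(1) #Hom(H\*_Γ(Y), F_{ℓ^r}) = Σ_{U = φU} #𝒫(U\*)^{w_U},

where w_U ∈ Aut(U\*) is induced by φ. We apply this to G(F_q) acting on a point, and to K acting on itself by conjugation. The Borel construction of the latter is LBK.

We use the Dwyer–Zabrodsky theorem in its completed form [DZ; JMO, Theorem 3.2; BL, Proposition 2.1]. For a finite ℓ-group A, and Γ finite or compact connected, the components of map(BA, BΓ^∧_ℓ) correspond to conjugacy classes of homomorphisms ρ: A → Γ. The component of ρ is BC_Γ(ρ)^∧_ℓ. Also, π₀C_K(ρ) is an ℓ-group [JMO, Proposition A.4].

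Let 𝒢_A be the fundamental groupoid of the components of map(BA,X) given by injective homomorphisms. It carries commuting actions of Aut(A) and ψ. For LBK we have 𝒫(A) = 𝒫(𝒢_A,id). For G(F_q) we have 𝒫(A) = 𝒫(𝒢_A,ψ), because

map(BA, X^{hψ}) = map(BA,X)^{hψ}.

The two notions of injectivity agree here. Injectivity means that H\*(BA) is finite over the cohomology of the target, and H\*(X^{hψ}) is finite over H\*(X).

By Lemma 2.1, each term of (1) for G(F_q) is at most the corresponding term for LBK. It remains to find a strict inequality.

Take K = SU(n)/μ_ℓ. Let A ≅ (Z/ℓ)^{2b} be the image of the extraspecial group generated by the clock and shift matrices on the factors of (C^ℓ)^{⊗b}. That group acts irreducibly, so C = C_K(A) is finite. Choose r and U ⊂ F_{ℓ^r} with U\* ≅ A. Then w_U = id.

Suppose the two terms for U are equal. By Lemma 2.1, ψ preserves the component BC of map(BA,X) and every conjugacy class of C. In particular it fixes a generator z of the centre of K. Evaluation at the base point gives ψ∘Bi ≃ Bi for the inclusion i: ⟨z⟩ → K. But ψ extends the q-th power map of a maximal torus. By Dwyer–Zabrodsky, z^q is conjugate to z, so z^q = z. This is impossible, since z has order ℓ^{b−1} > ℓ^a.

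The two rings therefore have different numbers of homomorphisms to F_{ℓ^r}. ∎

## 3. From the Lang map to compact homogeneous spaces

### 3.1. Ample subgroups

Let Γ be a compact Lie group. A *Γ-manifold* will mean a closed smooth manifold Y with a smooth action and an invariant k-orientation. Such orientations exist in all our examples. Say that Y *has degree one* if the image of

∫_Y : H\*_Γ(Y) → H\*(BΓ)

contains 1. Call a closed subgroup H *ample* if Γ/H has degree one. Equivalently, some class in H\*(BH) evaluates nontrivially on [Γ/H]. The following facts come from the standard properties of fibre integration.

* **(A1)** If ∫_Y y = 1, then x ↦ ∫_Y xy splits the map k → Rf_\*k, where f: Y_{hΓ} → BΓ. In particular f\* is injective with coefficients in any local system of k-vector spaces.
* **(A2)** Degree one is preserved by restriction along homomorphisms. The preimage of an ample subgroup under a surjection is ample. A product of subgroups is ample in the product if and only if each factor is.
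* **(A3)** Ampleness is transitive, and a subgroup containing an ample subgroup is ample.
* **(A4)** If the Euler characteristic χ(Γ/H) is prime to ℓ, then H is ample, by integrating the Euler class.

The next lemma uses the central coaction familiar from Duflot's theorem.

**Lemma 3.1.** *If Y has degree one and A ⊂ Γ is a central elementary abelian ℓ-subgroup, then Y^A has degree one.*

*Proof.* For odd ℓ the normal bundle of Y^A has an invariant complex structure, which orients Y^A.

There are finitely many conjugacy classes of isotropy groups H on Y∖Y^A. For each of them, A acts nontrivially on Γ/H. By Peter–Weyl, some irreducible complex representation has an H-fixed vector and has A acting by a nontrivial character. Let e be the Euler class of the sum of these representations.

Then e is not nilpotent on A, and e vanishes on each orbit in Y∖Y^A. So a power e^N vanishes on the complement of an open tubular neighbourhood of Y^A. If ∫_Y y = 1, then e^N y is the Gysin image of a class y′ on Y^A, and ∫_{Y^A} y′ = e^N.

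Pull back along the multiplication m: A × Γ → Γ. The class m\*y′ ∈ H\*(BA) ⊗ H\*_Γ(Y^A) integrates to

m\*e^N = (e^N|_A) ⊗ 1 + (terms of lower degree on A).

Now apply a homogeneous linear form on H\*(BA) with value 1 on e^N|_A. ∎

Restricting to Γ = A shows that an ample subgroup contains a conjugate of every elementary abelian ℓ-subgroup.

### 3.2. Comparison

Let T ⊂ K be the standard maximal torus, of rank r, and let W be the Weyl group. Let 𝒲 ⊂ K be the Tits group, that is, the group of integral points of the normalizer of the split torus. It is an extension of W by T[2]. Put

S_a = T[ℓ^a]·𝒲 ⊂ K.

For a prime p ≠ ℓ, let R be the ring of Witt vectors of F̄_p, embedded in C. Write Ḡ for G over F̄_p.

**Lemma 3.2.** *Let F ⊂ G(R) ∩ K be a finite subgroup that injects into Ḡ. Then H\*(K/F) ≅ H\*_ét(Ḡ/F) as H\*(BF)-algebras.*

*Proof.* We use the specialization argument of [DS, §4]; the underlying comparison goes back to Friedlander [F]. For a Borel subgroup B, the map π: G_R → (G/B)_R is Zariski locally trivial. Its fibre is the product of a split torus and an affine space. So the sheaves R^jπ_\*k are constant and commute with base change. The base is smooth and proper over R.

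Hence restriction from G_R to Ḡ and to G_C is an isomorphism on cohomology. The Hochschild–Serre spectral sequence gives the same for the quotients by the free action of F. Finally, K/F → G(C)/F is a homotopy equivalence. ∎

**Proposition 3.3.** *For admissible q, the group G(F_q) has a fundamental class if and only if S_a is ample in K.*

*Proof.* Let S be a Sylow ℓ-subgroup of S_a. It lies in G(R) and reduces injectively into G(F_q). The order formula gives v_ℓ|G(F_q)| = ra + v_ℓ|W|, so S is a Sylow subgroup of G(F_q).

In Friedlander's theorem, the fibre inclusion is identified on cohomology with the classifying map of the Lang torsor Ḡ → Ḡ/G(F_q) ≅ Ḡ. So a fundamental class exists exactly when

H^d(BG(F_q)) → H^d_ét(Ḡ/G(F_q)) = k

is nonzero. By Lemma 3.2, H^d_ét(Ḡ/S) = H^d(K/S) = k. The covering Ḡ/S → Ḡ/G(F_q) has degree prime to ℓ, so restriction and transfer are isomorphisms in degree d. Both commute with the maps from group cohomology. The condition is therefore that H^d(BS) → H^d(K/S) be nonzero. Conclude by (A3) and (A4). ∎

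By (GL3) and (A2), it remains to treat the simple groups listed in (GL3).

## 4. The failure for E₈ at ℓ = 3

In this section k = F₃. For a finite-dimensional vector space M, consider the complex, in homological degrees 3 and 2,

𝒦(M): M^{⊗3} → (S²M ⊗ M) ⊕ (M ⊗ S²M), u⊗v⊗w ↦ −uv⊗w + u⊗vw.

Its kernel is the space Λ³M of alternating tensors. Its cokernel is S³M, by multiplication. If a finite group E acts on M, pull this 2-extension back along the linear map M → S³M, u ↦ u³. This gives a natural class

α(M) ∈ Ext²_{kE}(M, Λ³M).

A dual form of this class appears in Petrov's work on the de Rham complex [P].

**Lemma 4.1.** *Let a finite 3-group E act on a torus T, and put M = T[3]. If M⋊E is ample in T⋊E, then α(M) = 0.*

*Proof.* There is an equivariant chain map from the bar complex C_\*(BM) to 𝒦(M), given by

[u|v|w] ↦ u⊗v⊗w, [u|v] ↦ ½(u²⊗v + u⊗v²),

and by zero in other degrees. The group H₂(BM) is spanned by the cycles [u|v] − [v|u] and Σ_{i=0}^2 [iu|u]. They map to 0 and u³ respectively. So the map on H₂ is, up to sign, the composite H₂(BM) → H₂(BT) = M → S³M.

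Push the splitting in (A1) forward to BE and dualize. This gives a section of C_\*(BM) → C_\*(BT) in the derived category of kE-modules. Compose it with our chain map and truncate to degrees 2 and 3. Since H₃(BT) = 0, we get a morphism M[2] → 𝒦(M) inducing u ↦ ±u³ on H₂. Hence α(M) = 0. ∎

**Proposition 4.2.** *Let E = F₃² act on the diagonal torus T of SU(9)/μ₃ through its regular permutation representation. Then α(T[3]) ≠ 0.*

*Proof.* Let P = kE, with basis (e_g). Put z = Σe_g and J = P/kz, and let I be the augmentation ideal. The cocharacter lattice of T is {x ∈ ZE : Σx_g ≡ 0 mod 3}/Zz. The map x ↦ (x, Σx_g/3) identifies T[3] with (I/kz) ⊕ k. By naturality, it suffices to show that α(J) is nonzero on the submodule I/kz.

*Step 1: a formula for α(J).* The equivariant map s: e_g ↦ e_g²⊗e_g lifts the cubing map of P to 𝒦₂(P). The invariant element j = s(z) − z²⊗z is a boundary in 𝒦(P). The obstruction to lifting j to an invariant of P^{⊗3} is a class D̃ ∈ H¹(E,Λ³P). Let D be its image in H¹(E,Λ³J).

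In 𝒦₂(J), the elements s(z) and j have the same image. Therefore

(2) α(J) = ±D∘∂,

where ∂ ∈ Ext¹(J,k) is the class of 0 → k → P → J → 0.

The three-element subsets of E with nontrivial stabilizer are the affine lines. So Λ³P is the sum of a free module and the modules k[E/C], for the four subgroups C = ⟨c⟩ of order 3. By Shapiro's lemma,

(3) Ĥ\*(E,Λ³P) = ⊕_C Ĥ\*(C,k)·o_c, where o_c = e₀∧e_c∧e_{2c}.

Write (u,v,w) = (e₀,e_c,e_{2c}). The part of j that is multilinear in u,v,w is uv⊗w + vw⊗u + wu⊗v. Put b₀ = u⊗(v⊗w − w⊗v), and let b₁, b₂ be its successive translates by c. The multilinear part of j is the boundary of b₀ − b₁. Translation by c changes b₀ − b₁ by −(b₀+b₁+b₂) = −o_c. So the C-component of D̃ is −x_c o_c, where x_c ∈ H¹(C,k) is defined by x_c(c) = 1.

*Step 2: D ≠ 0.* Wedging with z gives the exact sequence

0 → k → P → Λ²P → Λ³P → Λ³J → 0,

in which P and Λ²P are free. It yields an exact sequence of Ĥ\*(E,k)-modules

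(4) Ĥ^{i+2}(E,k) → Ĥ^i(E,Λ³P) → Ĥ^i(E,Λ³J) → Ĥ^{i+3}(E,k).

The first map is multiplication by an element of Ĥ^{−2}(E,Λ³P). That element is invariant under GL₂(F₃), which is transitive on the nonzero c. So its components are μ(βx_c)^{−1}o_c, with μ ∈ k independent of c. Here β is the Bockstein.

A class in H³(E,k) restricts to ⟨c⟩ as Q(c)x_cβx_c, for a quadratic form Q on E. If D = 0, then some form μQ takes one and the same nonzero value κ on all nonzero vectors. The parallelogram law would give 2κ = 4κ, which is false. Hence D ≠ 0.

*Step 3: restriction to I/kz.* Suppose that (2) vanishes on I/kz. Then D lies in the image of Ext¹(I,Λ³J) → Ext¹(kz,Λ³J). Since I is the first syzygy of k, this gives D = νf, with ν ∈ Ĥ^{−1}(E,k) and f ∈ H²(E,Λ³J).

By Tate duality there is g ∈ Ĥ^{−2}(E,(Λ³J)\*) with ⟨D,g⟩ ≠ 0. Then ⟨f,g⟩ is a nonzero element of Ĥ⁰(E,k) = k. So f has zero annihilator in H\*(E,k).

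Let x₁,x₂ be a basis of H¹(E,k). Let ζ be the product of the Bocksteins of four characters whose kernels are the four subgroups C. The image of f under the last map of (4) has odd degree, so x₁x₂ kills it. Thus x₁x₂f comes from (3), which is killed by ζ. So the nonzero class ζx₁x₂ annihilates f, a contradiction. ∎

**Theorem 4.3.** *For ℓ = 3, the subgroup S₁ is not ample in K = E₈.*

*Proof.* The subgroup SU(9)/μ₃ of E₈ is the centralizer of its own centre, which has order 3. Index the coordinates of C⁹ by E = F₃². Let A be generated by this centre and by the diagonal matrices given by the characters of E. Then A is elementary abelian, and

Γ := C_K(A) = T⋊E,

with the action of Proposition 4.2.

Suppose K/S₁ has degree one. By Lemma 3.1, so does the Γ-manifold (K/S₁)^A. This is a finite union of Γ-orbits, so some subgroup S′ = Γ ∩ gS₁g⁻¹ is ample in Γ. It contains M = T[3], by the remark after Lemma 3.1. It maps onto E, because a subgroup of finite index divisible by 3 is not ample.

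We claim that the Sylow 3-subgroup B of S′ ∩ T equals M. The adjoint character takes values in Q(μ₃) on S₁, and hence on B. So the multiset of weights of the adjoint representation, restricted to B, is stable under multiplication by 4. The roots of E₈ are nonzero and pairwise distinct modulo 3, so their restrictions to M ⊂ B distinguish them. Hence 4α = α on B for every root α. The roots generate the character lattice, so B = M.

Replace S′ by a Sylow 3-subgroup, which is still ample. It is an extension of E by M. Its extension class dies in H²(BS′;M). But

H²(E;M) → H²(BΓ;M) → H²(BS′;M)

is injective, by the splitting of Γ and by (A1). So S′ = M⋊E′ and Γ = T⋊E′, for a complement E′ ≅ E. Lemma 4.1 now contradicts Proposition 4.2. ∎

## 5. The positive cases at odd primes

Let ℓ be odd. We identify subsystem subgroups using a Chevalley basis, so the cyclic permutation matrices in a factor SU(ℓ) belong to 𝒲.

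**Lemma 5.1.** *Let a finite ℓ-group Π act on a torus T. Suppose M = T[ℓ] is a direct sum of modules induced from modules of dimension less than ℓ. Then M⋊Π is ample in T⋊Π. The hypothesis always holds if Π has order ℓ.*

*Proof.* We need a class on M⋊Π whose restriction to M has nonzero component in the top exterior power of H¹(BM). If m = dim M < ℓ, take u^m/m!, where u ∈ H¹(M⋊Π;M) is the tautological class and the product has coefficients in Λ^mM ≅ k. For an induced module, take the Evens norm [E] of such a class. No sign twist occurs, since the groups have odd order. For a direct sum, take the product.

Finally, a Jordan block for Z/ℓ either has dimension less than ℓ or is free. ∎

**Lemma 5.2.** *Let H be U(ℓ)²/U(1), with U(1) diagonal, or SU(ℓ)²/μ_ℓ, with μ_ℓ embedded nontrivially in the centres of both factors. Let w be the pair of cyclic permutation matrices. Then T⋊⟨w⟩ is ample in H.*

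*Proof.* Let x_i and y_i be the standard weights of the two factors. For some m prime to ℓ, x₁ + my₁ is a character of T. Let U be the representation of T⋊⟨w⟩ induced from it. On H/T, the class c_ℓ(U)^{ℓ−1} becomes ∏_i (x_i + my_i)^{ℓ−1}.

On a flag manifold of U(ℓ), a top-degree monomial integrates to zero unless its exponents are a permutation of 0,…,ℓ−1. In that case it integrates to the sign of the permutation, up to a global sign. So the integral over H/T is

±ℓ! · m^{ℓ(ℓ−1)/2} · ∏_{j=0}^{ℓ−1} binom(ℓ−1, j).

The integral over H/(T⋊⟨w⟩) is this number divided by ℓ, which is prime to ℓ. ∎

**F₄ at 3 and E₈ at 5.** The subgroups SU(3)²/μ₃ ⊂ F₄ and SU(5)²/μ₅ ⊂ E₈ have quotients of Euler characteristic 32 and 48384, so they are ample. By Lemmas 5.2 and 5.1, T[ℓ]⋊⟨w⟩ is ample. It lies in S₁.

**E₈ at 3, for a ≥ 2.** The stabilizer in W of a subsystem 4A₂ has index 11200. So a Sylow 3-subgroup Π of 𝒲 preserves such a subsystem. The subgroup T⋊Π is ample by (A4).

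The common kernel Z of the roots of 4A₂ is (Z/3)². The torus T/Z is a product of four tori of rank 2, permuted by Π. By Lemma 5.1 and (A2), the preimage of (T/Z)[3]⋊Π is ample. It lies in T[9]⋊Π ⊂ S₂.

### 5.1. A relative statement for SU(3)

For E₆ and E₇ we need another ingredient. For the rest of §5, ℓ = 3 and ω is a primitive cube root of unity.

Let T₀ ⊂ PU(3) be the diagonal torus. Put M₀ = T₀[3] and P₀ = M₀⋊C₃, where C₃ is the group of cyclic permutation matrices. Let He ⊂ SU(3) be the Heisenberg group generated by C₃ and the diagonal matrices of order 3.

Let Σ = He⋊Q₈ ⊂ SU(3) be the group of order 216 generated by He, the matrix (ω^{ij})/(ω−ω²), and the conjugate of that matrix by diag(1,1,ω). It is the preimage of Q₈ ⊂ SL₂(F₃) in the normalizer of He, so P₀ normalizes it. Its entries lie in Z[ω,1/3].

The group Σ has no nontrivial normal 2-subgroup. So reduction modulo 2 identifies it with the finite unitary group SU₃(2), which also has order 216. Lemma 3.2 and Lang's isomorphism SL₃/SU₃(2) ≅ SL₃ give

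H\*(SU(3)/Σ) = Λ(x₃,x₅).

**Lemma 5.3.** *There is t ∈ H²(BP₀), evaluating nontrivially on T₀/M₀, whose pullback to Y = B(SU(3)⋊P₀) is a fibre integral for the bundle*

SU(3)/Σ → Y′ = B(Σ⋊P₀) → Y.

*Proof.* Let ι generate H³(BPU(3)). Let ρ be the class of degree 4 on B(SU(3)⋊PU(3)) that restricts to c₂ on SU(3) and to zero on PU(3). We use the same letters for their pullbacks.

*Step 1: ιρ = 0.* Consider the Serre spectral sequence of B(SU(3)⋊PU(3)) over BPU(3). There is a section, so the only possible differential on c₃ is d₃c₃ = ±ιc₂. It suffices to show that c₃ does not survive, because then ιρ lies in the bottom row and vanishes on the section.

Identify the group with SU(3)²/μ₃, with weights x_i and y_j. Put s = y₁ − y₂, and let e₁,e₂,e₃ be the elementary symmetric functions of the x_i − y₁. An extension of c₃ would give a Weyl invariant

e₃ + e₂·l(s,e₁) + (a cubic in s,e₁),

with l linear. Modulo 3, the cyclic permutation of the y_j fixes e₁ and acts by

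s ↦ s − e₁, e₂ ↦ e₂ + 2se₁, e₃ ↦ e₃ + se₂ + s²e₁ + s³.

This changes the coefficient of e₂ by s plus a multiple of e₁. So no such invariant exists.

*Step 2: choice of t.* We find t such that tη ∈ ι·H¹(BP₀) for every η ∈ H²(BP₀) that vanishes on M₀ and on C₃.

Use the spectral sequence H^i(C₃;H^j(BM₀)). Here H\*(BM₀) = Λ(V) ⊗ S(βV), where V is the Jordan block of dimension 2, that is, the first syzygy of k. Complex conjugation inverts M₀ and fixes C₃, so it splits the spectral sequence into even and odd parts. For j = 0,1,2,3, the odd part of H^j(BM₀) is 0, V, βV, 0. No differential hits the bottom row. So a generator of Λ²V lifts to an even class t₀.

The classes η in question are the multiples of one odd class η₀, detected in H¹(C₃;V). The class ι is odd, and it is nonzero on the ample subgroup T₀⋊C₃ of PU(3). It is therefore detected by a generator of H¹(C₃;H²(BT₀)) = H¹(C₃;βV).

The product t₀η₀ is odd and vanishes on M₀. So it can be detected only in H²(C₃;βV) or H³(C₃;V). If x generates H¹(BC₃), these two lines are spanned by xι and (βx)η₀. Hence t₀η₀ = λxι + μ(βx)η₀ for some λ,μ ∈ k. Take t = t₀ − μβx.

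*Step 3: the differentials on x₃ and x₅.* We have H⁴(Y) = H⁴(BP₀) ⊕ kρ. This injects into H⁴(Y′), because c₂ is nonzero on He. So x₃ extends to a cocycle ξ on Y′. Choose ξ so that its class vanishes on P₀.

The map C\*(Y) ⊕ C\*(Y)ξ → C\*(Y′) accounts for rows 0 and 3 of the Serre spectral sequence. So the first cohomology of its cone is in degree 5 and is spanned by x₅. This gives a cochain ε on Y′, restricting to x₅ on the fibre, with

dε = γξ + o,

where γ and o are cocycles on Y of degrees 3 and 6. Note that [γ] ∈ H³(Y) = H³(BP₀).

The relation [γ][ξ] + [o] = 0 on Y′ shows that [o] vanishes on P₀ and on Σ. Since c₃ is nonzero on He, [o] also vanishes on SU(3). Hence [o] = ρη for some η ∈ H²(BP₀).

Each of Q = M₀ and Q = C₃ centralizes a subgroup B ≅ (Z/3)² of He, and c₂|_B ≠ 0. Restrict the relation to B × Q. Its component in H⁴(BB) ⊗ H²(BQ) reads c₂|_B ⊗ η|_Q = 0. So η vanishes on M₀ and on C₃. Steps 1 and 2 now give t[o] = 0.

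*Step 4: the class.* Represent t by a cocycle. Choose a cochain g on Y with dg = to, and a cochain h on Y′ with dh = ξξ. Then

y = (tε − g)ξ + tγh

is a cocycle of degree 10. The terms gξ and tγh have Serre filtration at least 5. So the leading term of y is t ⊗ x₅x₃, and its fibre integral is ±t. ∎

### 5.2. E₆ and E₇ at 3

**Lemma 5.4.** *The subgroup H₃ = SU(3)³/μ₃, with μ₃ diagonal, is ample in the simply connected group E₆.*

*Proof.* The space E₆/H₃ is the conjugacy class of v = (ω,1,1). The 27-dimensional representation restricts to H₃ as (3,3̄,1) ⊕ (1,3,3̄) ⊕ (3̄,1,3). Let U_j be the summand on which v acts by ω^j. The tangent representation is (3,3,3). We show that

f = c₉(U₀)²·(c₉(U₁) − c₉(U₀))

has nonzero integral.

Let E ≅ (Z/3)⁴ be generated by the centre of H₃ and the diagonal image of He. Since the centralizer of v is H₃, Schur's lemma shows that E is self-centralizing in E₆. Let Z be the centre of E₆. The branching rules above give two facts.

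* The 27-dimensional representation contains, once each, the characters of E that extend its central character.
* The adjoint representation is three times the sum of the nontrivial characters of E/Z.

So each of the 78 elements of E∖Z has a centralizer of dimension 24. Elements of order 3 with this property form a single conjugacy class. The fixed points of E on E₆/H₃ are therefore exactly these 78 elements.

Fix one of them, v′. Write characters additively, and put N(λ) = ∏_μ (λ+μ), where μ runs over the nine characters trivial on ⟨Z,v′⟩. The function N is additive modulo 3. Choose λ₀ extending the central character and trivial on v′. Choose λ₁ trivial on Z and with value ω on v′.

At v′, the class c₉(U_j) restricts to N(λ₀) + jN(λ₁), and the tangent Euler class is N(λ₁)³. So v′ contributes s² to the localization formula, where s = N(λ₀)/N(λ₁). The coset v′Z contributes Σ_{j∈F₃}(s+j)² = −1. There are 26 cosets, so ∫f = −26 ≠ 0 in k. ∎

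For K = E₆ put H = H₃. For K = E₇, the Levi subgroup E₆·U(1) has quotient of Euler characteristic 56, and the 27-dimensional representation extends to it. So the same class f shows that H = H₃·U(1) is ample. Explicitly, for E₇,

H = {(g₁,g₂,g₃) ∈ U(3)³ : det g₁·det g₃ = (det g₂)²}/U(1),

with central circle {(1,s,s²)}. The group H₃ is the subgroup on which the three determinants agree.

In both cases, forgetting g₃ gives a surjection with kernel SU(3) onto one of the groups of Lemma 5.2. Let N̄ = T̄⋊⟨w⟩ be the ample subgroup given there. Over N̄ the surjection has the section

(x,y) ↦ (x, y, y²x⁻¹), w ↦ the triple of cyclic permutation matrices.

So the preimage of N̄ is an ample subgroup SU(3)⋊N̄. Here N̄ acts through N̄ → T₀⋊C₃, given on the torus by (x,y) ↦ y²x⁻¹.

This map of tori has the equivariant section x ↦ (x,x). Thus T̄ = T₀ × T₁ as tori with C₃-action. By Lemma 5.1 there is a class t₁ on T₁[3]⋊C₃ evaluating nontrivially on T₁/T₁[3].

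Put S̄ = T̄[3]⋊⟨w⟩. The class tt₁ evaluates nontrivially on N̄/S̄. By Lemma 5.3 and base change, it is a fibre integral for

B(Σ⋊S̄) → B(SU(3)⋊S̄).

So Σ⋊S̄ is ample in K, and so is its subgroup He⋊S̄ of index 8. The latter lies in S₁. This settles E₆ and E₇ at ℓ = 3.

## 6. The prime 2

Let V ⊂ SO(3) be the diagonal four-group, with H\*(BV) = k[u,v]. The class uv² evaluates to 1 on the real flag manifold SO(3)/V. For a root α, let Q_α ⊂ SU(2)_α be the quaternion group generated by α^∨(i) and the Tits element n_α. It lies in S₂, and we identify its image in SO(3) with V.

### 6.1. E₇ and E₈

Let Ψ be a set of r mutually orthogonal roots, where r is the rank. The stabilizer of ±Ψ in W has index 135 for E₇ and 2025 for E₈. Let 𝒲_Ψ ⊂ 𝒲 be its preimage. Let H be generated by the SU(2)_α, and P by the Q_α, for α ∈ Ψ. By (A4), H𝒲_Ψ is ample.

The group P is the preimage of V^Ψ under H → SO(3)^Ψ. It is normalized by 𝒲_Ψ and contains H ∩ 𝒲_Ψ. Hence

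H𝒲_Ψ / P𝒲_Ψ = (SO(3)/V)^Ψ.

Tits elements permute the root vectors up to sign. So the stabilizer in P𝒲_Ψ of a factor SU(2)_α acts on that factor through V. Pull uv² back to this stabilizer, take its Evens norm, and multiply over the orbits on the set of factors. The result restricts to a product of top classes on (SO(3)/V)^Ψ. So P𝒲_Ψ ⊂ S₂ is ample.

For these two groups ψ^{−1} is trivial in Out(X), since −1 ∈ W. The elements −1 and 5 generate Z₂^× topologically. So (GL2) gives a fundamental class for all odd q.

### 6.2. E₆ for q ≡ 1 mod 4

Let L₅ ⊃ L₄ be Levi subgroups of types D₅ and D₄. Let H ⊂ L₄ be generated by T and the SU(2)_α for the four orthogonal roots ε₁±ε₂, ε₃±ε₄. We show in three steps that H is ample. All complex bundles used below come from summands of the 27-dimensional representation.

First, χ(E₆/L₅) = 27 is odd.

Second, L₅/L₄ is the complex quadric of dimension 8, and c₈ of a spinor bundle integrates to ±1. Indeed, torus localization expresses the integral, up to sign, as

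Σ_{i,±} (∏_{μ: μ_i = ±1/2} μ(x)) / ∏_{j≠i}(x_i² − x_j²),

where μ runs over the weights ½(±1,…,±1) of D₅ with an even number of minus signs. Evaluate at a general point with x₅ = 0 and x₁+x₂+x₃+x₄ = 0. Every term vanishes except the one indexed by (5,−), which equals 1.

Third, L₄/H is the Grassmannian of oriented 4-planes in R⁸. Let U be the complexified tautological bundle, and let U′ be a rank 4 summand of a half-spin representation. The class c₄(U) is the square of the Euler class. So it is dual to the locus of planes orthogonal to two fixed vectors. That locus is the Grassmannian of oriented 4-planes in R⁶, which is Gr₂(C⁴). On it U′ restricts to 𝒮 ⊕ 𝒮\*, with 𝒮 tautological. Hence ∫c₄(U)c₄(U′) = ±∫c₂(𝒮)² = ±1.

So H is ample. Put T″ = H/[H,H], a torus of rank 2. The preimage of V⁴ × T″[2] under H → SO(3)⁴ × T″ is ample by (A2). It is generated by the four n_α and by elements t ∈ T whose square is central in [H,H]. Such elements satisfy t⁴ = 1. So this preimage lies in S₂.

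### 6.3. E₆ for q ≡ 3 mod 4

By (GL2), it remains to treat ψ^{−1}. In Out(X) this is the class of the graph automorphism θ [GL, §1]. Let K_θ be K with the action g·x = gxθ(g)⁻¹. Its Borel construction is BK^{hθ}, so we must show that K_θ has degree one. Since H is ample, it suffices by Gysin pushforward to map some H-manifold of degree one equivariantly to K_θ.

Choose L₄ = Spin(8)·T₂ with Spin(8) ⊂ F₄ = K^θ. Then θ fixes Spin(8) and inverts the central torus T₂. We have [H,H] = SU(2)⁴/{±1}, and

T₂ ∩ Spin(8) = T₂[2] = Z(Spin(8)) = {(ε₁,ε₂,ε₃,1) : ε_i = ±1, ε₁ε₂ε₃ = 1}.

Let H₁ ⊂ H be the preimage of V × T″[2] under the projection to SO(3) × T″ given by the fourth factor. Write h ∈ H₁ as gt, with g ∈ [H,H] and t ∈ T₂. Then

hθ(h)⁻¹ = t² = ((−1)^{y₁}, (−1)^{y₂}, (−1)^{y₃}, 1).

This defines classes y_i ∈ H¹(BH₁) with y₁+y₂+y₃ = 0. The class uv²y₁y₂ evaluates to 1 on H/H₁.

Choose j in the fourth quaternion group with hjh⁻¹ = (−1)^{v(h)}j. The submanifold Z = SU(2)³ × {j} of K_θ is H₁-stable. It is the product of the unit spheres in the representations

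(R ⊕ Ad_i) ⊗ (−1)^{v+y_i}, i = 1,2,3,

where R now denotes the trivial real representation and Ad_i is the adjoint representation of the i-th factor. We compute their mod 2 Euler classes e_i.

Put c = w₂(Ad₄) = u²+uv+v² and w = w₃(Ad₄) = uv(u+v). Let τ_i be a character of T₂ extending ε_i. Then C²_i ⊗ C²₄ ⊗ τ_i is a representation of H, so w₂(Ad_i) + w₂(Ad₄) = c₁(τ_i²) mod 2. On H₁ this gives

w₂(Ad_i) = c + y_i², w₃(Ad_i) = Sq¹w₂(Ad_i) = w.

Wu's formula Sq²w₃ = w₂w₃, applied to Ad_i and Ad₄, gives y_i²w = 0. Therefore

e_i = (v+y_i)⁴ + (c+y_i²)(v+y_i)² + w(v+y_i) = y_i²u(u+v) + y_i w.

It follows that vy_i·e_i = 0 and e₃ = e₁ + e₂.

By the Gysin sequence, vy_i is a fibre integral for the i-th sphere bundle. Over the fibre product of the first two sphere bundles, the third has zero Euler class. So v²y₁y₂ lies in the image of ∫_Z. Multiplying by u and integrating over H/H₁ shows that H ×_{H₁} Z has degree one. This manifold maps equivariantly to K_θ, as required.

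Together with Proposition 3.3, (GL3), Theorem 4.3 and §5, this proves Theorem B. ∎
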